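\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pt}{pt}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
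\newcommand{\tX}{\widetilde X}
\newcommand{\bG}{\mathbf G}
\newcommand{\ket}[1]{|#1\rangle}

\title[Counterexamples to the McBreen--Proudfoot conjecture]{Counterexamples to the McBreen--Proudfoot conjecture on the quantum cohomology of symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McBreen and Proudfoot conjectured that the equivariant intersection cohomology of a symplectic cone is obtained from the quantum cohomology of a symplectic resolution by setting the quantum parameters equal to $1$. We disprove this conjecture. It fails for the Hilbert scheme of $n\ge 3$ points in the plane, whichever point of the unit circle is used in place of $1$. For the cotangent bundle of the adjoint variety of $G_2$, we prove that intersection cohomology is not isomorphic to any graded quotient algebra of any specialization.
\end{abstract}

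\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Intersection cohomology has no cup product in general. For hypertoric varieties, Braden and Proudfoot \cite{BP} nevertheless found a natural ring structure on it. McBreen and Proudfoot \cite{MP} explained this structure through quantum cohomology, and conjectured that the same explanation applies to every conical symplectic resolution $\tX\to X$. Their recipe starts with the subalgebra of the equivariant quantum cohomology of $\tX$ generated by the classical classes and by polynomials in the quantum parameters. One sets these parameters equal to $1$, and divides by the annihilator of the weight $\hbar$ of the symplectic form. The result is expected to be the equivariant intersection cohomology of $X$; see Conjecture~\ref{conj:MP}. They proved this for hypertoric varieties, using the presentation of McBreen and Shenfeld \cite{MS}.

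The purpose of this paper is to show that the conjecture is false. Its formulation involves a choice of signs for the quantum parameters, so we look for examples in which no change of normalization can help. Both of our constructions have a single quantum parameter $q$, and we specialize it to a variable point $\zeta$.

In Theorem~\ref{thm:hilb} we prove that the conjecture fails for $\Hilb^n(\C^2)$, for every $n\ge3$ and every $\zeta$ with $|\zeta|=1$. This gives counterexamples starting in dimension four. One might hope to repair the statement by dividing by a larger ideal. Theorem~\ref{thm:G2} excludes this: for the cotangent bundle of the five-dimensional adjoint variety of $G_2$, no graded quotient algebra of any specialization is isomorphic to intersection cohomology, even as a graded module.

The mechanism is the same in the two cases. Specialization can remove a summand of the decomposition theorem when quantum multiplication has a pole on that summand. In our examples one unwanted summand has its pole at $q=-1$, and another has its poles at the primitive cube roots of unity. Our geometric inputs are the formulas for multiplication by a divisor due to Okounkov and Pandharipande \cite{OP} and to Su \cite{Su}. Since the conjecture concerns products of arbitrary classes, additional arguments are needed. For the Hilbert scheme we construct characters of the specialized ring by perturbation theory; see Proposition~\ref{prop:characters}. For $G_2$ we combine two relations with coprime denominators to bound the degrees of the generators of the ring; see Proposition~\ref{prop:generation}.

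We compare these results with the literature at the end of Section~\ref{sec:hilb}, and compute one of the specialized rings in Section~\ref{sec:example}.

\section{About specialization at a pole}\label{sec:special}

In this section $A$ is a positively graded polynomial ring over $\C$, and $\hbar\in A$ is a nonzero element of degree $1$. Let $H$ be a graded free $A$-module of finite rank $N$. Assume that $H[\![q]\!]$ has a commutative, associative, $A[\![q]\!]$-bilinear product $\star$, with unit $1\in H$, which respects degrees when $\deg q=0$.

\begin{defn}\label{defn:R}
Let $\cQ\subset H[\![q]\!]$ be the $A[q]$-subalgebra generated by $H$. For $\zeta\in\C$, define the graded $A$-algebras
\[
\cQ_\zeta\coloneqq\cQ/(q-\zeta)\cQ,\qquad R_\zeta\coloneqq\cQ_\zeta/\Ann(\hbar).
\]
\end{defn}

Fix $D\in H$, and assume that the matrix of the operator $M=D\star(-)$ has entries in $A\otimes\C(q)$, with at most simple poles. For a $\C$-algebra homomorphism $s\colon A\to\C$, write $H_s=H\otimes_{A,s}\C$, and let $M_s(q)$ be the specialization of $M$. We denote by $\C\{\theta\}$ the ring of convergent power series. Hermitian products are linear in the first argument.

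We need the following theorem of Rellich; see \cite[Chapter~II, Sections~6.1 and~6.2]{Kato}.

\begin{lemma}[Rellich]\label{lemma:rellich}
Let $B(\theta)$ be an endomorphism of a finite-dimensional Hermitian vector space, holomorphic near $\theta=0$ and self-adjoint for real $\theta$. Then for real $\theta$ near $0$ there is an orthonormal basis of eigenvectors of $B(\theta)$ depending analytically on $\theta$.
\end{lemma}

Suppose now that $s$ and a Hermitian product on $H_s$ satisfy the following conditions:
\begin{itemize}
\item[(a)] $s(\hbar)\neq0$;
\item[(b)] $M_s(q)$ is self-adjoint whenever $|q|=1$ and $q$ is not a pole;
\item[(c)] $1,M_s(1),\dots,M_s^{N-1}(1)$ is a basis of $H_s\otimes\C(q)$.
\end{itemize}
Let $|\zeta|=1$, and substitute $q=\zeta e^{i\theta}$. Lemma~\ref{lemma:rellich}, applied to $\theta M_s(\zeta e^{i\theta})$, gives an analytic orthonormal basis $v_1(\theta),\dots,v_N(\theta)$. For small real $\theta\ne0$ these are eigenvectors of $M_s$, with real eigenvalues $m_j(\theta)$ that are meromorphic at $0$.

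\begin{prop}\label{prop:characters}
If $\langle 1,v_j(0)\rangle\neq0$, then there is a ring homomorphism $R_\zeta\to\C$ extending $s$, whose value on $\gamma\in H$ is $\langle\gamma,v_j(0)\rangle/\langle1,v_j(0)\rangle$.
\end{prop}

\begin{proof}
The product specializes to $H_s[\![q]\!]$ and extends to $H_s(\!(q)\!)$. By (c), the subspace $H_s\otimes\C(q)$ consists of the elements $f(M_s)(1)$ with $f\in\C(q)[x]$. It is therefore a subalgebra, and it contains the image of $\cQ$.

The substitution $q=\zeta e^{i\theta}$ embeds $\C(q)$ in $\Frac\C\{\theta\}$. For $\gamma\in H_s$ set
\[
\chi_j(\gamma)=\frac{\langle\gamma,v_j(\theta)\rangle}{\langle1,v_j(\theta)\rangle}\in\C\{\theta\},
\]
and extend $\chi_j$ linearly over $\C(q)$. By (b) we have $\chi_j(M_s\gamma)=m_j\chi_j(\gamma)$. Hence $\chi_j$ sends $f(M_s)(1)$ to $f(m_j)$, so it is a homomorphism of algebras.

The generators of $\cQ$ are sent into $\C\{\theta\}$, and thus so is all of $\cQ$. Evaluating at $\theta=0$ gives a homomorphism $\cQ_\zeta\to\C$. By (a), it vanishes on $\Ann(\hbar)$.
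\end{proof}

\begin{cor}\label{cor:rankone}
Assume {\rm(a)--(c)}, and let $|\zeta|=1$. If $R_\zeta\otimes_{A,s}\C$ has dimension at most one, then there is a linear map $\chi\colon H_s\to\C\{\theta\}$ such that:
\begin{enumerate}
\item $\chi(1)=1$, and $\chi(\gamma)$ vanishes at $\theta=0$ whenever $\gamma$ is orthogonal to $1$;
\item $\chi(M_s\gamma)=\chi(D)\chi(\gamma)$ for all $\gamma\in H_s$, where $q=\zeta e^{i\theta}$.
\end{enumerate}
\end{cor}

\begin{proof}
The homomorphisms of Proposition~\ref{prop:characters} have linearly independent restrictions to $H_s$. Thus at most one of the vectors $v_j(0)$ fails to be orthogonal to $1$. Since these vectors form an orthonormal basis, exactly one does, and it is proportional to $1$. Take $\chi=\chi_j$ for this index.
\end{proof}

The next example shows how a pole lowers the rank of the specialization.

\begin{example}\label{ex:two}
Let $A=\C[t_1,t_2]$, $\hbar=t_1+t_2$, and $H=A\oplus AD$, with
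\[
D\star D=\hbar\,\frac{q-1}{q+1}\,D-t_1t_2 .
\]
Then $\cQ=A[q,D]/\langle (q+1)(D^2+t_1t_2)-\hbar(q-1)D\rangle$. For $\zeta\neq-1$ the module $R_\zeta$ is free of rank two. On the other hand, $\cQ_{-1}=A[D]/\langle\hbar D\rangle$, and $R_{-1}=A$. This is the quantum cohomology of $\Hilb^2(\C^2)$, in the coordinate used in Section~\ref{sec:hilb}.
\end{example}

\section{Quantum cohomology of symplectic resolutions}\label{sec:prelim}

\subsection{Preliminaries}\label{sec:decomp}
Let $\tX$ be a smooth complex symplectic variety, with an action of $\C^*$ scaling the symplectic form by a positive weight. It is a \emph{conical symplectic resolution} if the map $\pi\colon\tX\to X\coloneqq\Spec\C[\tX]$ is projective and birational, and the action contracts $X$ to a point. Let $\bG$ be the product of this $\C^*$ with a connected reductive group of Hamiltonian automorphisms commuting with it. All cohomology has complex coefficients. We set
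\[
A=\HH^*_{\bG}(\pt),\qquad H=\HH^*_{\bG}(\tX).
\]
In our examples these are concentrated in even degrees, and $H$ is free over $A$. From now on, \emph{degree} means half of the cohomological degree. The weight of the symplectic form is denoted by $\hbar$; its sign will play no role.

The map $\pi$ is semismall \cite{Kaledin}. By the decomposition theorem, $\pi_*\C[\dim X]$ is a semisimple perverse sheaf, containing $\IC_X$ with multiplicity one. Its endomorphism algebra is the convolution algebra
\[
\cS\coloneqq\HH^{\mathrm{BM}}_{2\dim X}(\tX\times_X\tX);
\]
see \cite{BM} and \cite[Section~8.9]{CG}. This algebra acts on $H$ by $A$-linear operators of degree $0$. The equivariant intersection cohomology $\IH^*_{\bG}(X)$ is the image of the primitive idempotent of $\cS$ corresponding to $\IC_X$, and it contains $1$.

\subsection{The conjecture}
Equivariant Gromov--Witten invariants of genus zero define the quantum product $\star$. We shall only consider resolutions with $\HH_2(\tX,\Z)\simeq\Z$. There is then a single quantum parameter $q$, which has degree $0$ since the canonical bundle is trivial. Thus Definition~\ref{defn:R} applies. For a divisor class $D$ one has
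\begin{equation}\label{E:steinberg}
D\star\gamma=D\cup\gamma+\hbar\sum_{k\ge1}q^kL_k(\gamma),\qquad L_k\in\cS ;
\end{equation}
see \cite{BMO} and \cite[Chapter~7]{MO}. Since $1$ is the unit, $L_k(1)=0$.

It is customary to multiply the quantum parameters by signs, determined by a theta characteristic of $\tX$. With this convention, the case of one quantum parameter of the conjecture in \cite[Section~2]{MP} reads as follows.

\begin{conj}[McBreen--Proudfoot]\label{conj:MP}
The composition $\IH^*_{\bG}(X)\hookrightarrow H\to R_1$ is an isomorphism of graded $A$-modules.
\end{conj}

Changing the sign of $q$ exchanges $R_\zeta$ and $R_{-\zeta}$. The counterexamples in Theorems~\ref{thm:hilb} and~\ref{thm:G2} are therefore independent of this convention.

\section{The Hilbert scheme of points in the plane}\label{sec:hilb}

Let $\tX=\Hilb^n(\C^2)$ with $n\geq 2$, so that $X=\Sym^n(\C^2)$. Up to isogeny, we take for $\bG$ the diagonal torus acting on $\C^2$. Then $A=\C[t_1,t_2]$ and $\hbar=t_1+t_2$. The variety $X$ is a cone with quotient singularities, so
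\begin{equation}\label{E:IHsym}
\IH^*_{\bG}(X)=\HH^*_{\bG}(X)=A .
\end{equation}

The module $H$ has the Nakajima basis
\[
\ket\mu=\frac1{\mathfrak z(\mu)}\prod_i\alpha_{-\mu_i}\,v_\emptyset,\qquad \mathfrak z(\mu)=|\mathrm{Aut}(\mu)|\prod_i\mu_i ,
\]
indexed by the partitions $\mu$ of $n$. Here $[\alpha_k,\alpha_l]=k\delta_{k+l,0}$, and $\alpha_kv_\emptyset=0$ for $k>0$. The unit is $\ket{1^n}$, and we put $D=-\ket{2,1^{n-2}}$. Define
\begin{equation}\label{E:beta}
c_k=\frac{q^k+1}{q^k-1},\qquad \beta_k=\frac{k^2c_k-kc_1}{2},\qquad b_\mu=\sum_i\beta_{\mu_i}.
\end{equation}
In particular,
\begin{equation}\label{E:beta23}
\beta_1=0,\qquad\beta_2=\frac{q-1}{q+1},\qquad\beta_3=\frac{3(q^2-1)}{q^2+q+1}.
\end{equation}
The following is \cite[Theorem~1 and Corollary~1]{OP}. Our $q$ is the negative of the variable used there.

\begin{thm}[Okounkov--Pandharipande]\label{thm:OP}
We have $D\star\ket\mu=\hbar\, b_\mu\ket\mu+E\ket\mu$, where
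\[
E=\frac12\sum_{k,l>0}\bigl(t_1t_2\,\alpha_{-k}\alpha_{-l}\alpha_{k+l}-\alpha_{-k-l}\alpha_k\alpha_l\bigr).
\]
Moreover, $D$ generates the quantum cohomology ring over the field $\C(q,t_1,t_2)$.
\end{thm}

\begin{lemma}\label{lemma:poles}
If all the parts of $\mu$ are odd, then $b_\mu$ vanishes at $q=-1$. Otherwise $b_\mu$ has a simple pole at $q=-1$.
\end{lemma}

\begin{proof}
For odd $k$ we have $c_k(-1)=0$, and hence $\beta_k(-1)=0$. For even $k$, the function $\beta_k$ has a simple pole at $-1$ with residue $-k$. These residues have the same sign, so they cannot cancel.
\end{proof}

\begin{thm}\label{thm:hilb}
Let $\tX=\Hilb^n(\C^2)$ with $n\ge3$, and let $|\zeta|=1$. Then $R_\zeta$ is not a cyclic $A$-module. In particular, it is not isomorphic to $\IH^*_{\bG}(X)$, and Conjecture~\ref{conj:MP} is false.
\end{thm}

\begin{proof}
We first arrange conditions (a)--(c) of Section~\ref{sec:special}. For a real number $u>0$, put $s(t_1)=iu$ and $s(t_2)=i/u$. Then $s(t_1t_2)=-1$, and $s(\hbar)$ is nonzero and purely imaginary. Give $H_s$ the Hermitian product for which the Nakajima basis is orthogonal and $\ket\mu$ has squared norm $1/\mathfrak z(\mu)$. The adjoint of $\alpha_k$ is then $\alpha_{-k}$, so the specialization $E_s$ of $E$ is self-adjoint. The functions $c_k$ are purely imaginary on the unit circle, so $s(\hbar)b_\mu$ is real there. This proves (a) and (b).

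By Theorem~\ref{thm:OP}, the determinant of $1,M(1),\dots,M^{N-1}(1)$ in the Nakajima basis is a nonzero homogeneous polynomial in $t_1,t_2$, with coefficients in $\C(q)$. Since $s(t_1)/s(t_2)=u^2$, condition (c) holds for all but finitely many $u$. We fix such a $u$.

Suppose that $R_\zeta$ is cyclic, and let $\chi$ be given by Corollary~\ref{cor:rankone}. Write $\chi_\mu=\chi(\ket\mu)$, and omit parts equal to $1$ from the notation for partitions other than $(1^n)$. Then $\chi_{(1^n)}=1$, all the other $\chi_\mu$ vanish at $\theta=0$, and
\begin{equation}\label{E:eigen}
-\bigl(\chi_{(2)}+s(\hbar)\,b_\mu\bigr)\chi_\mu=\chi(E_s\ket\mu).
\end{equation}
The vector $E_s\ket\mu$ is a linear combination, with strictly negative coefficients, of those $\ket\nu$ for which $\nu$ is obtained from $\mu$ by splitting a part or joining two parts. In particular, it involves the unit if and only if $\mu=(2)$. We compare orders of vanishing at $\theta=0$ in three instances of~\eqref{E:eigen}.

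First take $\mu=(2)$. The right-hand side is nonzero at $\theta=0$, while $\chi_{(2)}$ vanishes there. Hence $\beta_2$ has a pole at $\zeta$. It follows that $\zeta=-1$, and that $\chi_{(2)}$ vanishes to order exactly one.

Next let $\mu\neq(2)$ have an even part. The right-hand side vanishes at $\theta=0$, and $b_\mu$ has a pole by Lemma~\ref{lemma:poles}. Hence $\chi_\mu$ vanishes to order at least two.

Finally take $\mu=(3)$, which is possible since $n\ge3$. Each of $\chi_{(2)}$, $b_{(3)}$ and $\chi_{(3)}$ vanishes at $\theta=0$, so the left-hand side vanishes to order at least two. The right-hand side is a nonzero multiple of $\chi_{(2)}$, plus a multiple of $\chi_{(4)}$ if $n\ge4$, plus a multiple of $\chi_{(3,2)}$ if $n\ge5$. By the previous two steps it vanishes to order exactly one. This is a contradiction.

The last assertion of the theorem follows from~\eqref{E:IHsym}.
\end{proof}

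\begin{remark}
The Hilbert scheme is equivariantly the product of $\C^2$ with the variety of subschemes whose center of mass is the origin. The second factor is a conical symplectic resolution of dimension $2n-2$, with the same equivariant quantum cohomology ring. Thus Conjecture~\ref{conj:MP} fails in every even dimension at least four.
\end{remark}

At the point $\zeta=1$, Theorem~\ref{thm:hilb} also follows from the work of Bryan and Graber \cite{BG}, who identify the quantum product at this point with the orbifold product of the symmetric power. That observation alone does not rule out the other choice of sign: Example~\ref{ex:two} shows that for $n=2$ the value $\zeta=-1$ gives the predicted answer. The main case of the theorem is $\zeta=-1$, where the divisor class does disappear from $R_\zeta$. Specializations of quantum cohomology also occur in the quantum Hikita conjecture of Kamnitzer, McBreen, and Proudfoot \cite{KMP}, recently studied through quasimaps by Dinkins, Karpov, and Krylov \cite{DKK}. That is a different statement, about which we make no claim.

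\section{The cotangent bundle of the adjoint variety of $G_2$}\label{sec:G2}

Let $G$ be the simple group of type $G_2$, with maximal torus $T$, and let $Y=G/P$ be the closed orbit in the projectivized adjoint representation. It has dimension $5$, and $\HH^*(Y)=\C[D]/\langle D^6\rangle$, where $D$ is the divisor class associated to the highest root. We take $\tX=T^*Y$ and $\bG=T\times\C^*$, with $\C^*$ scaling the fibers. This is a conical symplectic resolution of its affinization $X$, and $A=\C[\mathfrak t][\hbar]$.

The fixed points of $T$ correspond to the six long roots, and $D$ restricts to $\nu$ at the point corresponding to $\nu$. We number the long roots as $\nu_k$, $k\in\Z/6$, in cyclic order around the hexagon they form. For a long root $\nu$, put
\[
\Phi(\nu)=\{\text{roots }\alpha:\langle\nu,\alpha^\vee\rangle>0\},\qquad \epsilon_\nu=\prod_{\alpha\in\Phi(\nu)}\alpha .
\]

We use the stable basis of Maulik and Okounkov \cite[Chapter~3]{MO}, polarized by the cotangent directions. It consists of classes $\sigma_\nu\in H$ forming a basis of $H\otimes\Frac A$. Modulo $\hbar$, the class $\sigma_\nu$ restricts to $\pm\epsilon_\nu$ at the point $\nu$, with a sign independent of $\nu$, and to zero at the other fixed points. The main theorem of \cite{Su} takes the following form in this case. We write $r_\alpha$ for the reflection in a root $\alpha$.

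\begin{thm}[Su]\label{thm:Su}
For a suitable choice of the sign of $q$,
\[
D\star\sigma_\nu=\nu\,\sigma_\nu-\hbar\sum_{\alpha\in\Phi(\nu),\ \alpha<0}\langle\nu,\alpha^\vee\rangle\,\sigma_{r_\alpha\nu}
-\hbar\sum_{d\ge1}\frac{d\,q^d}{1-q^d}\,(T_d-\tau_d)\sigma_\nu ,
\]
where the $\tau_d$ are scalars independent of $\nu$, and
\[
T_d\,\sigma_\nu=\sum_{\alpha:\ \langle\nu,\alpha^\vee\rangle=d}\sigma_{r_\alpha\nu}.
\]
\end{thm}

Since $D\star1=D$, the scalars are determined by $T_d(1)=\tau_d$. The set $\Phi(\nu)$ consists of two long roots with $d=1$, the root $\nu$ with $d=2$, and two short roots with $d=3$. The corresponding reflections move $\nu$ by $\pm1$, $3$, and $\pm2$ steps around the hexagon. Let $\rho$ be the operator $\sigma_{\nu_k}\mapsto\sigma_{\nu_{k+1}}$ on $H\otimes\Frac A$. Then
\begin{equation}\label{E:T}
T_1=\rho+\rho^{-1},\qquad T_2=\rho^3,\qquad T_3=\rho^2+\rho^{-2},
\end{equation}
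and $T_d=0$ for $d>3$. The operator $T_1$ is diagonalizable with eigenvalues $\pm1,\pm2$, and $T_2,T_3$ are polynomials in $T_1$. In particular, the $\tau_d$ are integers. Comparing the coefficients of $q,q^2,q^3$ with~\eqref{E:steinberg}, we see that each $T_d$ is the action of an element of $\cS$. Thus $T_d$ preserves $H$ and its grading.

\subsection{The intersection cohomology}
The decomposition of $H$ can be extracted from the results of Borho and MacPherson \cite{BM}. We give a direct calculation, which also records the eigenvalues of the $T_d$. Let $A_+\subset A$ be the ideal of elements of positive degree.

\begin{prop}\label{prop:basis}
There is an $A$-basis $e_0=1,e_1,\dots,e_5$ of $H$, with $\deg e_j=j$ and $e_j\equiv D^j$ modulo $A_+H$, consisting of eigenvectors with the following eigenvalues:
\[
\begin{array}{c|rrrrrr}
&e_0&e_1&e_2&e_3&e_4&e_5\\ \hline
T_1&1&-1&-2&-1&1&2\\
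T_2&-1&1&-1&1&-1&1\\
T_3&-1&-1&2&-1&-1&2
\end{array}
\]
Furthermore, $\IH^*_{\bG}(X)=Ae_0\oplus Ae_4$.
\end{prop}

\begin{proof}
Let $\omega=e^{\pi i/3}$. There is a basis $z,w$ of $\mathfrak t^*$ such that $\nu_k=\omega^kz+\omega^{-k}w$. Let $\nu_k^\perp$ be the short root at an angle of $+\pi/2$ from $\nu_k$. It equals $\omega^kz-\omega^{-k}w$ times a constant independent of $k$. The set $\Phi(\nu_k)\cup\{\nu_k^\perp\}$ is a system of positive roots, and these systems differ by rotations in the Weyl group. As rotations have determinant $1$, the product $\epsilon_{\nu_k}\nu_k^\perp$ is independent of $k$.

Define monic polynomials $f_j$ of degree $j$ by $f_0=1$, $f_1=y$, and $f_{j+1}=yf_j-zwf_{j-1}$. By induction,
\[
(\omega^kz-\omega^{-k}w)\,f_j(\nu_k)=\omega^{k(j+1)}z^{j+1}-\omega^{-k(j+1)}w^{j+1}.
\]
Restricting to the fixed points, we obtain in $(H/\hbar H)\otimes\Frac\C[\mathfrak t]$ the identity
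\[
f_j(D)=C\sum_{k\in\Z/6}\bigl(\omega^{k(j+1)}z^{j+1}-\omega^{-k(j+1)}w^{j+1}\bigr)\sigma_{\nu_k},
\]
where $C$ is a nonzero rational function and the powers of $D$ are cup products. Hence, modulo $\hbar$, the class $f_j(D)$ lies in the sum of the eigenspaces of $\rho$ with eigenvalues $\omega^{\pm(j+1)}$. By~\eqref{E:T}, it is an eigenvector of each $T_d$, with the eigenvalue shown in the column of $e_j$. The same is then true of its image $D^j$ in $H/A_+H$.

Let $e_j$ be the projection of $D^j\in H$ to the corresponding eigenspace of $T_1$. Then $e_j\equiv D^j$ modulo $A_+H$, and the $e_j$ form a basis by the graded Nakayama lemma.

For the last assertion, observe that $\tX\times_X\tX$ is contained in $T^*Y\times_{\mathfrak g^*}T^*Y$. The latter is the union of the conormal bundles of the $G$-orbits in $Y\times Y$; see \cite[Section~3.3]{CG} for the argument in the case of the full flag variety. There are four orbits, indexed by the possible angles between two long roots. Thus $\dim\cS\le4$. Since $T_1$ has four distinct eigenvalues, the action on $H$ identifies $\cS$ with $\C[T_1]\simeq\C^4$. By Section~\ref{sec:decomp}, $\IH^*_{\bG}(X)$ is the eigenspace of $T_1$ containing $1$.
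\end{proof}

\subsection{Generators of the quantum ring}
We rewrite Theorem~\ref{thm:Su} in a form parallel to Theorem~\ref{thm:OP}. Consider the operator of degree $1$ on $H$ given by
\[
E\coloneqq D\cup(-)+\frac\hbar2\,(T_1+2T_2+3T_3).
\]

\begin{lemma}\label{lemma:recursion}
Put $x=e_1$. Then:
\begin{enumerate}
\item for $j\le4$, the class $Ee_j-e_{j+1}$ is an $A$-linear combination of $e_{j-1},e_{j-3},\dots$;
\item we have $x\star e_j=Ee_j+\hbar\,b_je_j$, where, in the notation of~\eqref{E:beta},
\[
b_0=b_4=0,\qquad b_1=b_3=\beta_2,\qquad b_2=\beta_3,\qquad b_5=\tfrac12(c_1+4c_2+9c_3).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Setting $q=0$ in Theorem~\ref{thm:Su} gives
\[
E\sigma_\nu=\nu\,\sigma_\nu+\frac\hbar2\sum_{\alpha\in\Phi(\nu)}\sgn(\alpha)\,\langle\nu,\alpha^\vee\rangle\,\sigma_{r_\alpha\nu}.
\]
Replacing $(\nu,\alpha)$ by $(-\nu,-\alpha)$ changes the sign of every coefficient. Since $T_2\sigma_\nu=\sigma_{-\nu}$, this says that $T_2E=-ET_2$. By Proposition~\ref{prop:basis}, $Ee_j$ therefore involves only basis elements whose index has parity opposite to $j$. It has degree $j+1$ and is congruent to $D^{j+1}$ modulo $A_+H$. This proves (1).

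In particular, $x=E(1)=D-2\hbar$. Using $-q^d/(1-q^d)=(c_d+1)/2$ and $(\tau_1,\tau_2,\tau_3)=(1,-1,-1)$, we deduce from Theorem~\ref{thm:Su} that
\[
x\star(-)=E+\frac\hbar2\bigl(c_1(T_1-1)+2c_2(T_2+1)+3c_3(T_3+1)\bigr).
\]
Substituting the eigenvalues from Proposition~\ref{prop:basis} gives (2).
\end{proof}

\begin{prop}\label{prop:generation}
The $A[q]$-algebra $\cQ$ is generated by $e_1,e_2,e_3$.
\end{prop}

\begin{proof}
Let $\cQ'$ be the $A[q]$-subalgebra generated by these three classes. By Lemma~\ref{lemma:recursion},
\[
x\star e_3=Ee_3+\hbar\,\frac{q-1}{q+1}\,e_3,
\]
and $Ee_3-e_4\in Ae_0+Ae_2$. Therefore $(q+1)e_4\in\cQ'$.

We find a second relation involving $e_4$. Since $b_1=b_3=\beta_2$, we have
\begin{equation}\label{E:odd}
\hbar\beta_2\,v=x\star v-Ev\qquad\text{for all }v\in Ae_1+Ae_3 .
\end{equation}
This applies both to $v=x$ and to $v=Ee_2$. Multiply the equality $x\star e_2=Ee_2+\hbar\beta_3e_2$ by $\hbar\beta_2$, and use~\eqref{E:odd} on each side. The result is
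\begin{equation}\label{E:second}
(x\star x-Ex)\star e_2=x\star Ee_2-E^2e_2+\hbar^2\beta_2\beta_3\,e_2 .
\end{equation}
By~\eqref{E:beta23}, the pole at $-1$ cancels in the product
\[
\beta_2\beta_3=\frac{3(q-1)^2}{q^2+q+1}.
\]
The classes $Ex$, $Ee_2$, and $E^2e_2-e_4$ belong to $Ae_0+\dots+Ae_3\subset\cQ'$. Hence~\eqref{E:second} shows that $(q^2+q+1)e_4\in\cQ'$.

Since $(q^2+q+1)-q(q+1)=1$, we conclude that $e_4\in\cQ'$. Finally $b_4=0$, so $x\star e_4-e_5\in Ae_1+Ae_3$, and $e_5\in\cQ'$. Thus $\cQ'$ contains $H$, and it is equal to $\cQ$.
\end{proof}

\begin{thm}\label{thm:G2}
Let $\tX$ be the cotangent bundle of the adjoint variety of $G_2$. For no $\zeta\in\C$ and no homogeneous ideal $J\subset\cQ_\zeta$ is $\cQ_\zeta/J$ isomorphic to $\IH^*_{\bG}(X)$ as a graded $A$-module. In particular, Conjecture~\ref{conj:MP} fails for $\tX$.
\end{thm}

\begin{proof}
Suppose that $B=\cQ_\zeta/J$ is isomorphic to $\IH^*_{\bG}(X)$. By Proposition~\ref{prop:basis}, $B$ is free on two generators, of degrees $0$ and $4$. Every element of $B$ of degree at most $3$ then lies in $A\cdot1$. By Proposition~\ref{prop:generation}, such elements generate $B$ as an $A$-algebra. Hence $B=A\cdot1$, which contradicts the fact that $B$ has rank two. Taking $J=\Ann(\hbar)$ gives the last assertion.
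\end{proof}

\begin{remark}
The torus $T$ may be replaced by any connected reductive subgroup of $G$, including $G$ and the trivial group. Indeed, $D$ and the action of $\cS$ are $(G\times\C^*)$-equivariant, and so are the classes $e_j$. The identities above hold in $(G\times\C^*)$-equivariant cohomology, since it embeds in $H$, and they can be restricted from there to any subgroup.
\end{remark}

\subsection{An example: the specialization at $q=1$}\label{sec:example}
We finish by computing the ring $R_1$, in the normalization of Theorem~\ref{thm:Su}. Let $\cO=A\otimes\C[q]_{\langle q-1\rangle}$. The functions $b_0,\dots,b_4$ are regular at $q=1$. By Lemma~\ref{lemma:recursion}, there are monic polynomials $p_j\in\cO[y]$ of degree $j$ such that $e_j=p_j(x)$ for $j\le5$, the powers of $x$ being quantum products. Hence $y\mapsto x$ defines a surjection $\cO[y]\to\cQ\otimes_{A[q]}\cO$.

Write $Ee_5=\sum_ja_je_j$. The function $b_5$ has a simple pole at $q=1$, so
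\[
F\coloneqq b_5^{-1}\Bigl(yp_5-\sum_ja_jp_j\Bigr)-\hbar\,p_5
\]
belongs to $\cO[y]$, and it lies in the kernel. It generates the kernel after $q-1$ is inverted, because $b_5F$ is monic of degree $6$ and $H$ has rank $6$. Since $q-1$ is a prime element of $\cO[y]$ not dividing $F$, the polynomial $F$ generates the kernel itself. Denoting by $p\in A[y]$ the value of $p_5$ at $q=1$, we obtain
\[
\cQ_1=A[y]/\langle\hbar\,p\rangle,\qquad R_1=A[y]/\langle p\rangle .
\]
Thus $R_1$ is free of rank $5$, with basis $e_0,\dots,e_4$. The map in Conjecture~\ref{conj:MP} is injective, and its cokernel is free of rank $3$.

\end{document}
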